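\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ycon}{Y_{\mathsf{con}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\title{The chirality and Galois conjugates of Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed oriented manifold is strongly chiral if it has no self-map of degree $-1$. We construct strongly chiral Calabi-Yau threefolds. They have fundamental group $\ZZ/3$ and Hodge numbers $(h^{1,1},h^{2,1})=(9,1)$, and none of their deformations has an antiholomorphic automorphism.

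We also exhibit two Galois conjugate Calabi-Yau threefolds which are not homotopy equivalent. They have fundamental group $\ZZ/5$, Hodge numbers $(4,0)$, and the same universal cover.

All of these are free quotients of resolved fiber products of isogenous rational elliptic surfaces. The proofs detect the Weil pairing of the isogeny in the homotopy type.
\end{abstract}

\maketitle

\section{Introduction: orientation reversal and conjugation of Calabi-Yau threefolds}

By a \emph{Calabi-Yau threefold (CY3)} we mean a smooth complex projective threefold with trivial canonical bundle and finite fundamental group. Applying a field automorphism $\sigma$ of $\CC$ to the equations of a CY3 $X$ produces another CY3 $X^{\sigma}$. The two have the same fundamental group and Hodge numbers. Since $H^2(X,\ZZ)=\Pic(X)$, they also have the same cubic form and the same linear form $c_2$ on $H^2$. If $X$ is simply connected with torsion-free homology, Wall's classification \cite{Wall} then gives an orientation-preserving diffeomorphism $X\cong X^\sigma$.

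We answer two questions about the general case, both in the negative. Does every CY3 have an orientation-reversing diffeomorphism? Is every CY3 homeomorphic to all of its conjugates? To our knowledge, no counterexample to either was known.

\subsection{Chirality}
The complex conjugate $\overline X$ is the manifold $X$ with the opposite orientation. So the first question is whether $X$ and $\overline X$ agree as oriented manifolds. They do whenever some deformation of $X$ has real equations, as happens for the familiar families of complete intersections.

The question arises in string theory. Strominger and Witten \cite{SW} obtain the CP symmetry of a compactification from an orientation-reversing isometry of $X$. The usual picture is that this symmetry is present at suitable points of the moduli space and spontaneously broken elsewhere \cite{DLM}. B\"onisch, Elmi, Kashani-Poor, and Klemm \cite[\S 4.1]{BEKK} point out that the existence of such a map is not clear in general.

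On the topological side, M\"ullner \cite[Theorem B]{Mullner} deduced from Zhubr's classification that every closed simply connected smooth $6$-manifold has an orientation-reversing diffeomorphism. He calls a manifold \emph{strongly chiral} if it has no continuous self-map of degree $-1$.

\begin{theorem}\label{thm:chiral}
There is a strongly chiral CY3 $X$ with
\[
\pi_1(X)=\ZZ/3,\qquad h^{1,1}(X)=9,\qquad h^{2,1}(X)=1 .
\]
\end{theorem}

Antiholomorphic maps reverse the orientation of a threefold, and deformations preserve its oriented diffeomorphism type. Hence we have the following.

\begin{corollary}
The CY3 $X$ of Theorem~\ref{thm:chiral} is not deformation equivalent to $\overline X$. No deformation of $X$ has an antiholomorphic automorphism, and in particular none is defined over $\RR$. No Riemannian metric on $X$ has an orientation-reversing isometry.
\end{corollary}

\subsection{Galois conjugates}
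Serre \cite{Serre} found the first conjugate varieties which are not homeomorphic; their fundamental groups differ. Abelson \cite{Abelson} gave examples with finite non-abelian fundamental group, Charles \cite{Charles} gave examples with different real cohomology algebras, and Schreieder \cite{Schreieder} gave simply connected examples in every dimension at least four. These constructions rely on blowups or on complete intersections of large degree, and they do not produce CY3s.

\begin{theorem}\label{thm:conjugate}
There is a CY3 $X$ defined over $\QQ(e^{2\pi i/5})$ with
\[
\pi_1(X)=\ZZ/5,\qquad h^{1,1}(X)=4,\qquad h^{2,1}(X)=0
\]
such that $X^\sigma$ is not homotopy equivalent to $X$ whenever $\sigma(\sqrt5)=-\sqrt5$. The universal covers of $X$ and $X^\sigma$ are isomorphic varieties.
\end{theorem}

\begin{corollary}
The fundamental group, universal cover, Hodge numbers, cubic form, and linear form $c_2$ of a CY3 together do not determine its homotopy type.
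\end{corollary}

\begin{remark}
The threefold in Theorem~\ref{thm:conjugate} is not new. It is the banana nano-manifold $\widetilde X_5$ of Bryan and Pietromonaco \cite{BP}, and the threefold in Theorem~\ref{thm:chiral} comes from a variant of their construction.

It is stated in \cite[Theorem 7]{BP} that $\widetilde X_5$ is defined over $\QQ$, whereas Theorem~\ref{thm:conjugate} shows that any field of definition contains $\sqrt5$. The explanation is that $\widetilde X_5$ is the quotient by a diagonal subgroup of $\ZZ/5\times\mu_5$, and no such subgroup is Galois stable. The universal cover, which has the same rational $H^3$, is defined over $\QQ$.
\end{remark}

\subsection{The invariant}
Our results are modeled on Whitehead's homotopy classification of lens spaces \cite{Whitehead}. The space $L(3,1)$ is strongly chiral because $-1$ is not a square modulo $3$. The spaces $L(5,1)$ and $L(5,2)$ are not homotopy equivalent because $\pm2$ is not a square modulo $5$.

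Let $\pi:Y\to X$ be the universal cover. To a class $D\in H_4(Y)$ with $\pi_*D=0$ and a class $\delta\in H^2(X)$ we attach an element
\[
\lambda(D,\delta)\in H_3(\pi_1(X)).
\]
In our examples $X$ is built from an isogeny of prime degree $p$, and $\lambda$ is the class of a lens space multiplied by a factor determined by the Weil pairing. To turn this into a homotopy invariant we recover $D$, and the relevant part of $\delta$, from the cubic form of $Y$. Reading geometry from cup products is also the strategy of \cite{Charles,Schreieder}, and Friedman \cite[Example 7.7]{Friedman} used resolved fiber products to obtain birational CY3s which are not homeomorphic.

Theorem~\ref{thm:chiral} concerns $X$ and not its birational class. Indeed, some members of our family are birational to their complex conjugates (Remark~\ref{rem:flop}).

\begin{question}
Is there a CY3 all of whose Calabi-Yau birational models are strongly chiral?
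\end{question}

\subsection{Plan of the paper}
Section~\ref{sec:construction} contains the construction, apart from the existence of a suitable small resolution, which is proved in Section~\ref{sec:local}. In Section~\ref{sec:cubic} we find the features of the geometry which are determined by the cubic form. In Section~\ref{sec:invariant} we define and compute $\lambda$. Theorems~\ref{thm:chiral} and \ref{thm:conjugate} are proved in Section~\ref{sec:proofs}. Homology and cohomology have integer coefficients unless we say otherwise.

\section{The construction of $X_Q$}\label{sec:construction}

\subsection{The elliptic surfaces}
For $p\in\{3,5\}$ let $E$ be the following elliptic curve over $K=\CC(t)$:
\begin{align*}
p=5:&\quad y^2+(1-t)xy-ty=x^3-tx^2,\\
p=3:&\quad y^2+3xy+b(t)y=x^3,\qquad b(t)=st^2(3-2t),\quad s\in\CC\setminus\{0,1\}.
\end{align*}
The discriminants are $t^5(t^2-11t-1)$ and $27b^3(1-b)$. The critical values of $b$ are $0$ and $s$, so $1-b$ has simple roots. In both cases $P=(0,0)$ has order $p$, and the relatively minimal model $S\to\PP^1$ is a semistable rational elliptic surface.

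Let $\varphi:E\to E'=E/\langle P\rangle$ be the quotient isogeny and $\widehat\varphi$ its dual. Let $S'\to\PP^1$ be the relatively minimal model of $E'$. The Weil pairing with $P$ identifies $\ker\widehat\varphi$ with $\mu_p$, so we can choose a generator $Q\in E'(K)$ of this kernel. On a smooth fiber we may write
\begin{equation}\label{eq:lattice}
E_t=\CC/\langle\omega_1,\omega_2\rangle,\qquad P=\frac{\omega_1}{p},\qquad
E'_t=\CC/\Big\langle\frac{\omega_1}{p},\omega_2\Big\rangle,\qquad Q=\frac{a(Q)\,\omega_2}{p},
\end{equation}
where $\omega_1,\omega_2$ is a positively oriented basis and $\varphi$ is induced by the identity of $\CC$. Put $\zeta=e^{2\pi i/p}$. With one of the two usual sign conventions, the Weil pairing of $P$ and $Q$ is $\zeta^{a(Q)}$. In particular $a(Q)\in(\ZZ/p)^\times$ is independent of all choices.

Nonzero torsion sections are disjoint from the zero section. The height formula \cite{Shioda} for $P$ therefore reads $2=\sum i(n-i)/n$, where $P$ meets component number $i$ of each fiber $I_n$. Each term is less than $2$ and $S$ has just two reducible fibers. So $P$ misses the identity component of both.

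By the Tate uniformization, an $I_n$ fiber of $S$ corresponds to an $I_{n/p}$ fiber of $S'$ if $P$ misses the identity component, and to an $I_{pn}$ fiber otherwise. We call the corresponding points of $\PP^1$ \emph{cusps of type} $\I$ and \emph{of type} $\II$ respectively. The pairs of singular fibers of $(S,S')$ are as follows.

\medskip
\begin{center}
\begin{tabular}{lll}
$p$ & Type $\I$ & Type $\II$\\ \hline
$5$ & $(I_5,I_1),\ (I_5,I_1)$ & $(I_1,I_5),\ (I_1,I_5)$\\
$3$ & $(I_6,I_2),\ (I_3,I_1)$ & $(I_1,I_3),\ (I_1,I_3),\ (I_1,I_3)$
\end{tabular}
\end{center}
\medskip

We see that $S'$ has Euler characteristic $12$, so it is rational too. The same rule applied to $\widehat\varphi$ shows that $Q$ misses the identity component exactly at the cusps of type $\II$. We call a cusp \emph{simple} if one of its two fibers is $I_1$. The only cusp which is not simple is $t=0$ for $p=3$.

Away from the cusps of type $\II$, translation by $P$ acts freely on $S$. The quotient is smooth and relatively minimal, so $\varphi$ extends there to an \'etale morphism $S\to S'$. In the same way $\widehat\varphi$ is \'etale away from the cusps of type $\I$.

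\subsection{The fiber product}
Following Schoen \cite{Schoen}, consider
\[
\Ycon=S\times_{\PP^1}S',
\]
with projections $\pr$ and $\pr'$ to $S$ and $S'$. It is an anticanonical divisor in $S\times S'$, so its dualizing sheaf is trivial. Its singularities are ordinary double points, located at the pairs of nodes of singular fibers. Let $\Gamma,\Gamma'\subset\Ycon$ be the closures of the graphs of $\varphi$ and $\widehat\varphi$.

The $j$-invariant of $E$ is not constant and $\varphi$ has prime degree, so $\Hom(E,E')=\ZZ\varphi$. Thus $\Pic(E\times E')=\Pic E\oplus\Pic E'\oplus\ZZ\Gamma$, and consequently:
\begin{equation}\label{eq:generators}
\parbox{0.85\textwidth}{The class group of $\Ycon$ is generated by $\Gamma$, the pullbacks from $S$ and $S'$, and the components of the singular fibers.}
\end{equation}
The coefficient of $\Gamma$ in a class $H$ is well defined, and we denote it by $z(H)$.

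On a smooth fiber $A=E_t\times E'_t$ let $e=E_t\times0$, $e'=0\times E'_t$, and $\gamma=\Gamma|_A$. These curves have square zero, and $e\cdot e'=\gamma\cdot e'=1$ and $\gamma\cdot e=p$. Writing $d(H)=H\cdot e$ and $d'(H)=H\cdot e'$, we get
\begin{equation}\label{eq:restriction}
H|_A\equiv d'(H)\,e+d(H)\,e'+z(H)\,(\gamma-e-pe'),\qquad (H|_A)^2=2d(H)d'(H)-2p\,z(H)^2 .
\end{equation}
For $H=\Gamma'$ we have $d=1$, $d'=p$, and $\Gamma'\cdot\gamma=\deg(\widehat\varphi\varphi-1)=(p-1)^2$. Substituting in \eqref{eq:restriction} gives $z(\Gamma')=1$.

In Section~\ref{sec:local} we specify a small resolution $Y\to\Ycon$. We show there that it is projective and that the translations by $\langle P\rangle\times\langle Q\rangle$ lift to it. Let $g$ be translation by $(P,Q)$, and put
\[
G_Q=\langle g\rangle,\qquad X_Q=Y/G_Q .
\]
We drop the subscript $Q$ when it is fixed.

\begin{proposition}\label{prop:CY}
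The threefold $Y$ is simply connected and $G$ acts freely on it. The quotient $X$ is a CY3 with fundamental group $\ZZ/p$. Its Hodge numbers $(h^{1,1},h^{2,1})$ are $(4,0)$ for $p=5$ and $(9,1)$ for $p=3$.
\end{proposition}

\begin{proof}
The fibers of $Y\to\PP^1$ are connected and reduced, so $\pi_1(A)\to\pi_1(Y)$ is surjective \cite[Lemma 1.5]{Nori}. The curves $e$ and $e'$ lie in the simply connected surfaces $S\times_{\PP^1}0$ and $0\times_{\PP^1}S'$, which avoid the double points. Hence $\pi_1(Y)=1$.

The element $g$ is a nonzero translation on each smooth fiber. At each cusp it rotates one of the two factors without fixed points. So the action is free. The bundle $K_Y$ is trivial and $h^{0,1}(Y)=h^{0,2}(Y)=0$, so the holomorphic Lefschetz formula shows that $g$ preserves the holomorphic $3$-form. Thus $X$ is a CY3.

By the Shioda--Tate formula, $E(K)$ and $E'(K)$ have rank $r=0$ for $p=5$ and $r=1$ for $p=3$. Torsion translations act trivially on $\Pic(E\times E')\otimes\QQ$, which has dimension $3+2r$. There is one $G$-orbit of fiber components at each simple cusp, and there are four orbits in $I_6\times I_2$. Counting the fiber class as well, we find $h^{1,1}(X)=3+1=4$ for $p=5$ and $h^{1,1}(X)=5+1+3=9$ for $p=3$.

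The Euler characteristic of $Y$ is twice the number of double points, which is $20$ for $p=5$ and $24$ for $p=3$. So $X$ has Euler characteristic $8$ and $16$ respectively, and this determines $h^{2,1}$.
\end{proof}

\section{Local geometry and the small resolution}\label{sec:local}

At a simple cusp, the components of the fiber of $\Ycon$ are pulled back from $S$ or from $S'$. They are Cartier, so they cannot be used to resolve the double points. The idea of using the graph of the isogeny instead is due to Bryan and Pietromonaco \cite[Theorem 9]{BP}. We give a direct argument which also covers the fiber $I_6\times I_2$.

\subsection{The local model}
Let $n$ be a node of a fiber of $S$ of type $\I$. Since $\varphi$ is \'etale at $n$, there are analytic coordinates at $(n,\varphi(n))$ in which
\[
\Ycon=\{uv=u'v'\},\qquad \Gamma=\{u=u',\ v=v'\}.
\]
This cone contains two families of planes. In each of its two small resolutions, the proper transforms of the planes in one family contain the exceptional curve $c$ and have degree $-1$ on it. Those in the other family have degree $+1$. The plane $\Gamma$ is in the same family as $\{u=v'=0\}$ and $\{v=u'=0\}$. So exactly one resolution has $\Gamma\cdot c=1$, and in it $c$ lies on the proper transforms of $\{u=u'=0\}$ and $\{v=v'=0\}$.

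The same description applies to $\Gamma'$ at the cusps of type $\II$.

\subsection{Simple cusps}
Every double point over a simple cusp of type $\I$ lies on $\Gamma$, and every double point over a cusp of type $\II$ lies on $\Gamma'$. By \eqref{eq:generators}, any class with $z=0$ is Cartier near these fibers, and we know that $z(\Gamma)=z(\Gamma')=1$. Each of these double points therefore has a unique small resolution whose exceptional curve satisfies
\begin{equation}\label{eq:simple}
H\cdot c=z(H)\quad\text{for all classes }H .
\end{equation}
This is the resolution we choose. Translations preserve $z$ by \eqref{eq:restriction}, so they preserve our choice.

For $p=5$ this completes the definition of $Y$. The divisor $\Gamma$ is ample over $\Ycon$, so $Y=\operatorname{Proj}\bigoplus_{m\geq0}\OO_{\Ycon}(m\Gamma)$ is projective. It is defined over $\QQ$ because $E$, $P$, and $\varphi$ are defined over $\QQ(t)$.

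\subsection{The fiber $I_6\times I_2$}
Now let $p=3$. Label the components of $I_6$ cyclically as $A_i$, $i\in\ZZ/6$, with nodes $n_i=A_i\cap A_{i+1}$. The components and nodes of $I_2$ are then $B_j=\varphi(A_j)$ and $n'_j=\varphi(n_j)$, $j\in\ZZ/2$. Write $D_{ij}$ for the proper transform of $A_i\times B_j$.

At $(n_i,n_j')$ we choose the resolution whose exceptional curve $c_{ij}$ lies on $D_{ij}$ and $D_{i+1,j+1}$. Translation by $P$ shifts $i$ by $\pm2$, and translation by $Q$ preserves every $B_j$ and $n_j'$. So both preserve this choice. The local model gives
\begin{equation}\label{eq:degrees}
\begin{gathered}
D_{ij}\cdot c_{ij}=D_{i+1,j+1}\cdot c_{ij}=-1,\qquad D_{i+1,j}\cdot c_{ij}=D_{i,j+1}\cdot c_{ij}=1,\\
\Gamma\cdot c_{ij}=\begin{cases}1&i+j\text{ even},\\0&i+j\text{ odd}.\end{cases}
\end{gathered}
\end{equation}
It follows that the $\QQ$-divisor
\[
\Gamma^+=\Gamma+\tfrac14\sum_{i+j\text{ even}}D_{ij}
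\]
has degree $\frac12$ on every $c_{ij}$. By \eqref{eq:simple} it has degree $1$ on the other exceptional curves, so it is ample over $\Ycon$. We have proved the following.

\begin{proposition}\label{prop:resolution}
The small resolution $Y$ is projective, and $\langle P\rangle\times\langle Q\rangle$ acts on it. For $p=5$ it is defined over $\QQ$.
\end{proposition}

We will need the intersection theory of this fiber. Let $a_{ij}$ and $b_{ij}$ be the proper transforms of $A_i\times n_j'$ and $n_i\times B_j$. The fiber is a reduced simple normal crossing divisor, and its double curves are
\[
a_{ij}\subset D_{ij}\cap D_{i,j+1},\qquad b_{ij}= D_{ij}\cap D_{i+1,j},\qquad c_{ij}= D_{ij}\cap D_{i+1,j+1}.
\]
Each component has product zero with the whole fiber. Hence for $v=\sum v_{ij}D_{ij}$ we have, in $H^4(Y,\QQ)$,
\begin{equation}\label{eq:square}
v^2=-\sum_{i,j}\Big[(v_{i,j+1}-v_{ij})^2a_{ij}+(v_{i+1,j}-v_{ij})^2b_{ij}+(v_{i+1,j+1}-v_{ij})^2c_{ij}\Big].
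\end{equation}
The surface $D_{ij}$ is $A_i\times B_j$ blown up at $(n_i,n_j')$ and $(n_{i-1},n'_{j-1})$. Its two rulings give the relations
\begin{equation}\label{eq:rulings}
a_{ij}+c_{ij}=a_{i,j-1}+c_{i-1,j-1},\qquad b_{ij}+c_{ij}=b_{i-1,j}+c_{i-1,j-1}.
\end{equation}
Specializing $e$ and $e'$ to this fiber we get
\begin{equation}\label{eq:e}
e=\sum_i(a_{ij}+c_{ij})\ \text{ for each }j,\qquad e'=\sum_j(b_{ij}+c_{ij})\ \text{ for each }i .
\end{equation}

\section{Divisors and the cubic form of $Y$}\label{sec:cubic}

Let $M=H^2(Y)=\Pic(Y)$. It is torsion free, and we identify it with $H_4(Y)$ by Poincar\'e duality. Let $F\in M$ be the fiber class and let $N=1+g+\dots+g^{p-1}$. The cubic form on $M$ determines the product $M_\QQ\times M_\QQ\to H^4(Y,\QQ)=M_\QQ^*$. For $H\in M_\QQ$ we write $q_H$ for the quadratic form $v\mapsto H\cdot v^2$.

Fix a component $D_\I$ of the fiber at a simple cusp of type $\I$ and a component $D_\II$ of the fiber at a cusp of type $\II$. Then $ND_\I=ND_\II=F$. Put
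\[
D=D_\I-D_\II .
\]
Our aim is to recover $z$, and the class of $D$ modulo $(g-1)M$, from the cubic form and the group action.

\subsection{The fiber class}

\begin{lemma}\label{lem:F}
The class $F$ is the only primitive $H\in M$ such that $H^2=0$ in $H^4(Y,\QQ)$ and $q_H$ has rank $3$ and signature $(1,2)$.
\end{lemma}

\begin{proof}
The class $F$ has these properties, by \eqref{eq:restriction} and because $Y\to\PP^1$ has a section. Suppose that $H$ has them. For $h\in\Pic S$ we have $q_H(\pr^*h)=d'(H)\,h^2$. Since $\Pic S$ is nondegenerate of rank $10$, we must have $d'(H)=0$, and similarly $d(H)=0$. Now $H^2\cdot F=0$ gives $z(H)=0$, so $H\cdot F=0$.

For $L$ ample, $H$ and $F$ are thus isotropic and orthogonal to each other for $q_L$. This form is Lorentzian by the Hodge index theorem, so $H=\pm F$. The signature fixes the sign.
\end{proof}

\subsection{The two types of cusp}
Let $U=(g-1)M_\QQ$, which is the kernel of $N$ on $M_\QQ$. Since $G$ acts trivially on $\Pic(E\times E')\otimes\QQ$, every class in $U$ is a combination of fiber components. The only relations among fiber components come from differences of whole fibers. So $U$ is identified with the space of rational combinations of fiber components whose coefficients sum to zero on each $G$-orbit. Write
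\[
U=U_\I\oplus U_\II\oplus U_0,
\]
where the summands come from the simple cusps of type $\I$, the cusps of type $\II$, and the fiber $I_6\times I_2$. Their dimensions are:

\medskip
\begin{center}
\begin{tabular}{cccc}
$p$ & $U_\I$ & $U_\II$ & $U_0$\\ \hline
$5$ & $8$ & $8$ & $0$\\
$3$ & $2$ & $6$ & $8$
\end{tabular}
\end{center}
\medskip

These spaces do not depend on $Q$, and classes in different summands have product zero. We have $U_\I\subset\pr^*\Pic(S)_\QQ$ and $U_\II\subset\pr'^*\Pic(S')_\QQ$. Zariski's lemma on $S$ and $S'$ then shows that
\begin{equation}\label{eq:Usquare}
U_\I\cdot U_\I=\QQ e',\qquad U_\II\cdot U_\II=\QQ e,\qquad v^2\neq0\ \text{ for }0\ne v\in U_\I\cup U_\II .
\end{equation}

\begin{lemma}\label{lem:types}
A class $v\in U$ satisfies $\dim(v\cdot U)\le1$ if and only if $v\in U_\I\cup U_\II$.
\end{lemma}

\begin{proof}
The classes $e$ and $e'$ are independent. So by \eqref{eq:Usquare} it is enough to show that $\dim(v\cdot U_0)\ge2$ for $0\neq v\in U_0$. Put $u_i=v_{i0}-v_{i1}$, and define $u_i'$ in the same way for $v'\in U_0$. Polarizing \eqref{eq:square} gives
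\[
\pr_*(v\cdot v')=-2\sum_i u_iu_i'A_i .
\]
The classes $A_i$ are linearly independent. The only constraints on $u$ and $u'$ are that they sum to zero on $\{0,2,4\}$ and on $\{1,3,5\}$.

If $u\ne0$, then $u$ has two nonzero entries in one of these triples. The corresponding two entries of $u'$ can be chosen freely, and the claim follows.

If $u=0$, then $v_{i0}=v_{i1}$ is a nonconstant function of $i$. Let $v^{(j)}=\sum_i v_{ij}D_{ij}\in U_0$. Then
\[
\pr'_*(v\cdot v^{(j)})=-\sum_i(v_{i+1,j}-v_{ij})^2\,B_j ,
\]
and these two classes are linearly independent.
\end{proof}

The next lemma is a special case of known results on group actions on surfaces \cite{Edmonds,BogProk}. We include the short proof.

\begin{lemma}\label{lem:H1}
If $H\in M$ lies in $\frac1pF+U_\I$, then $H\equiv D_\I$ modulo $(g-1)M$. The same holds with $\II$ in place of $\I$.
\end{lemma}

\begin{proof}
We treat type $\I$, the other case being symmetric. The class $H-D_\I$ lies in $M\cap U_\I$. Since $\pr$ has a section, $H-D_\I=\pr^*h$ for an integral class $h\in\Pic S$, and $Nh=0$. It suffices to show that the group $\ker N/(g-1)\Pic S\cong H^3(G,\Pic S)$ vanishes.

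The group $G$ acts on $S$ through translation by $P$. Its fixed points are nodes of fibers, and they include the node of an $I_1$ fiber. So $S^G$ is finite and nonempty. As $G$ acts freely on the complement, the equivariant cohomology group $H^5_G(S)$ injects into $H^5_G(S^G)=0$.

Now consider the spectral sequence $H^i(G,H^j(S))\Rightarrow H_G^{i+j}(S)$. The only differentials involving $H^3(G,H^2(S))$ come from $H^0(G,H^4(S))$ and go to $H^6(G,H^0(S))$. The first vanishes because the class of a fixed point is an equivariant lift of the generator of $H^4(S)$. The second vanishes because restriction to a fixed point splits off the bottom row. Hence $H^3(G,\Pic S)=0$.
\end{proof}

\subsection{The sign of $z$}

\begin{lemma}\label{lem:sign}
Let $p=3$, and consider classes $H\in M_\QQ$ with $d(H)=d'(H)=0$. There is such a class $H_0$ with $z(H_0)=1$ and $q_{H_0}\ge0$ on $U$. Conversely, if $q_H\geq0$ on $U$, then $z(H)\ge0$.
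\end{lemma}

\begin{proof}
The class $\Gamma^+$ has degree $\frac12$ on every $c_{ij}$. By \eqref{eq:rulings}, its degree on $a_{ij}$ depends only on $i$, and its degree on $b_{ij}$ depends only on $j$. Rational classes on $S$ and $S'$ can have arbitrary degrees on the $A_i$ and $B_j$. By adding their pullbacks to $\Gamma^+$ we obtain a class $H_0$ with
\[
z(H_0)=1,\qquad H_0\cdot a_{ij}=H_0\cdot b_{ij}=-\tfrac12,\qquad H_0\cdot c_{ij}=\tfrac12 .
\]
By \eqref{eq:e} we have $d(H_0)=d'(H_0)=0$, so $q_{H_0}$ vanishes on $U_\I\oplus U_\II$.

Let $v\in U_0$ and $u_i=v_{i0}-v_{i1}$. In \eqref{eq:square}, the squares multiplying the $a_{ij}$ sum to $2\sum u_i^2$. Those multiplying the $b_{ij}$, minus those multiplying the $c_{ij}$, sum to $-2\sum u_iu_{i+1}$. Therefore
\[
q_{H_0}(v)=\tfrac12\sum_i(u_i-u_{i+1})^2\ge0 .
\]

For the converse, \eqref{eq:generators} and \eqref{eq:degrees} give $H\cdot\sum c_{ij}=6z(H)$. Then \eqref{eq:e} gives $H\cdot\sum a_{ij}=H\cdot\sum b_{ij}=-6z(H)$. The classes $D_{ij}-D_{i+2,j}$ lie in $U$, and \eqref{eq:square} yields
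\[
\sum_{i,j}q_H(D_{ij}-D_{i+2,j})=-4\,H\cdot\sum_{i,j}(a_{ij}+b_{ij}+c_{ij})=24\,z(H). \qedhere
\]
\end{proof}

We can now collect what the cubic form determines.

\begin{proposition}\label{prop:rigidity}
Let $Q,Q'$ be generators of $\ker\widehat\varphi$, and let $g$ generate $G_Q$. Let $\Psi$ be an automorphism of $M$ which preserves the cubic form and satisfies $\Psi G_{Q'}\Psi^{-1}=G_Q$. Then there are signs $\epsilon_1,\epsilon_2$ such that
\[
\Psi(D)\equiv\epsilon_1D \pmod{(g-1)M},\qquad z\circ\Psi=\epsilon_2\,z .
\]
If $p=3$, then $\epsilon_1=\epsilon_2=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:F} we have $\Psi(F)=F$. The map $\Psi$ preserves $U$, so by Lemma~\ref{lem:types} it either preserves or exchanges $U_\I$ and $U_\II$. Put $\epsilon_1=1$ in the first case and $\epsilon_1=-1$ in the second. For $p=3$ the dimensions force $\epsilon_1=1$. Applying Lemma~\ref{lem:H1} to $\Psi(D_\I)$ and $\Psi(D_\II)$ gives the first formula.

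By \eqref{eq:Usquare}, the subspace $\{d=d'=0\}$ of $M_\QQ$ consists of those $H$ for which $q_H$ vanishes on $U_\I$ and on $U_\II$. So $\Psi$ preserves it. For $H$ in this subspace and any $H'$, equation \eqref{eq:restriction} gives
\[
F\cdot H\cdot H'=-2p\,z(H)z(H').
\]
Take such an $H$ with $z(H)=1$. Then $z(\Psi H)z(\Psi H')=z(H')$ for all $H'$. Setting $H'=H$ shows that $\epsilon_2=z(\Psi H)$ is a sign, and the second formula follows. For $p=3$ we may take $H=H_0$. Then $q_{\Psi H}\geq0$ on $U$, so $\epsilon_2=1$ by Lemma~\ref{lem:sign}.
\end{proof}

\section{Computation of the lens space invariant}\label{sec:invariant}

\subsection{Definition of the invariant}
Given a map $V\to W$, we write $H_k(W,V)$ for the homology of its mapping cylinder relative to $V$. Cap product makes these groups a module over $H^*(W)$, naturally with respect to commutative squares of maps.

Let $X$ be a closed oriented $6$-manifold with fundamental group $G\cong\ZZ/p$ and universal cover $\pi:Y\to X$. We have $H_5(X)\cong H^1(X)=0$, so the boundary map is an isomorphism
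\[
\partial:H_5(X,Y)\longrightarrow\ker\big(\pi_*:H_4(Y)\to H_4(X)\big).
\]
An equivariant map $Y\to EG$ is unique up to equivariant homotopy, and it induces $\kappa:(X,Y)\to(BG,EG)$. For $C\in\ker\pi_*$ and $\delta\in H^2(X)$ we define
\[
\lambda(C,\delta)=\kappa_*(\delta\cap\partial^{-1}C)\ \in\ H_3(BG,EG)=H_3(G).
\]
This pairing is bilinear. Suppose that $h:X\to X'$ is a map of such manifolds which induces an isomorphism $\alpha$ of fundamental groups, and let $\widetilde h$ be a lift to the universal covers. By naturality,
\begin{equation}\label{eq:natural}
\alpha_*\lambda_X(C,h^*\delta)=\lambda_{X'}(\widetilde h_*C,\delta).
\end{equation}

\begin{lemma}\label{lem:vanish}
We have $\lambda((g-1)C,\delta)=0$ for all $C\in H_4(Y)$ and $g\in G$.
\end{lemma}

\begin{proof}
Let $T_Y$ and $T_{EG}$ be the mapping tori of $g$ on $Y$ and on $EG$. Since $\pi g=\pi$, there is a map $(T_Y,Y)\to(X,Y)$. It sends $C\times[0,1]$ to $\pm\partial^{-1}(g-1)C$. Its composite with $\kappa$ factors through $(T_{EG},EG)$, and $H_3(T_{EG},EG)\cong H_2(EG)=0$.
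\end{proof}

Given a generator $g$ of $G$, let it act on $S^3\subset\CC^2$ by the scalar $\zeta$. The lens space $S^3/G$ defines a generator $\ell_g$ of $H_3(G)\cong\ZZ/p$. The $k$th power map of $G$ acts on $H_3(G)$ by $k^2$, so $\ell_{g^k}=k^2\ell_g$.

\subsection{The invariant of $X_Q$}
We return to $X=X_Q$, with $g$ the translation by $(P,Q)$. Each of $D_\I$ and $D_\II$ maps birationally onto a reduced fiber of $X\to\PP^1$, so $\pi_*D=0$.

\begin{proposition}\label{prop:weil}
For every $\delta\in H^2(X_Q)$ we have
\[
\lambda(D,\delta)=\pm\,a(Q)^{-1}\,z(\pi^*\delta)\,\ell_g ,
\]
with a sign which does not depend on $\delta$.
\end{proposition}

\begin{proof}
We represent $\partial^{-1}D$ by the part of $X$ lying over an arc between two cusps, and then map this part to a lens space.

\emph{The relative class.} Choose small disjoint closed discs around the cusps under $D_\I$ and $D_\II$. Let $X_1,X_2\subset X$ and $Y_1,Y_2\subset Y$ be their preimages. Join the two boundary circles by an embedded arc which avoids all cusps and the interiors of the discs. Over the arc, trivialize $S$ and $S'$ as bundles of real Lie groups, so that $P$ and $Q$ are constant. Write $B=A/G$. The preimage in $X$ of the discs and the arc is
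\[
Z=X_1\cup(B\times[0,1])\cup X_2 .
\]
We have $\pi_*D_\I=[B]$ in $H_4(X_1)$ and $\pi_*D_\II=[B]$ in $H_4(X_2)$. So there is a class $w\in H_5(Z,Y_1\sqcup Y_2)$ with boundary $D_\I-D_\II$, and it maps to $\partial^{-1}D$ in $H_5(X,Y)$.

By excision, $H_5(Z,X_1\sqcup X_2)$ is generated by $[B\times[0,1]]$. Since $[B]$ has infinite order in $H_4(X_i)$, a comparison of boundaries shows that $w$ maps to $\pm[B\times[0,1]]$.

\emph{The map to a lens space.} Over the first disc, $S\to S'$ is an \'etale $\langle P\rangle$-cover, and $S'$ retracts onto a nodal curve with $H_1=\ZZ$. The cover is therefore pulled back from the $p$th power map of the circle. This gives a continuous map $\theta_1:Y_1\to S^1$ which factors through $\pr$ and satisfies $\theta_1\circ g=\zeta\theta_1$. Using $\widehat\varphi$ over the second disc, we get $\theta_2:Y_2\to S^1$ which factors through $\pr'$ and satisfies $\theta_2\circ g=\zeta\theta_2$.

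Restrict $\theta_1$ and $\theta_2$ to the two ends of $A\times[0,1]$, and regard both as maps on $A$. Define an equivariant map $\pi^{-1}(Z)\to S^3$ by
\[
(\theta_1,0)\ \text{ on }Y_1,\qquad
\big(\theta_1\cos\tfrac{\pi\tau}2,\ \theta_2\sin\tfrac{\pi\tau}2\big)\ \text{ on }A\times\{\tau\},\qquad
(0,\theta_2)\ \text{ on }Y_2 .
\]
It descends to a map $\Phi:Z\to L=S^3/G$. Let $\widetilde O\subset S^3$ be the union of the two coordinate circles and let $O\subset L$ be its image. We obtain compatible maps
\[
(Z,Y_1\sqcup Y_2)\to(L,\widetilde O),\qquad (Z,X_1\sqcup X_2)\to(L,O).
\]
Since $\widetilde O$ and $O$ are one-dimensional, the maps $H_3(L)\to H_3(L,\widetilde O)\to H_3(L,O)$ are isomorphisms. So $\Phi_*(\delta\cap w)=m[L]$ for an integer $m$. By the uniqueness of equivariant maps to $EG$, we have $\lambda(D,\delta)=m\ell_g$.

\emph{The degree.} We compute $m$ in $H_3(L,O)$. Let $T=(S^1\times S^1)/G$. Then $L$ is obtained from $T\times[0,1]$ by collapsing the ends onto the two circles of $O$. On $B\times[0,1]$ the map $\Phi$ is $\psi\times\mathrm{id}$, where $\psi:B\to T$ is induced by $(\theta_1,\theta_2)$.

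Let $o\in H^2(T)$ be the orientation class, and let $\xi_i\in H^1(A)$ be the class of $\theta_i$. Both $A\to B$ and $S^1\times S^1\to T$ have degree $p$, so
\[
m=\pm\int_B\delta\cup\psi^*o=\pm\int_A\pi^*\delta\cup\xi_1\cup\xi_2 .
\]
The class $\xi_1$ comes from $E_t$ and $\xi_2$ comes from $E'_t$. Hence $\xi_1\cup\xi_2$ vanishes on $e$ and on $e'$. By \eqref{eq:restriction} and \eqref{eq:lattice},
\[
m=\pm z(\pi^*\delta)\int_\gamma\xi_1\cup\xi_2
=\pm z(\pi^*\delta)\big(\xi_1(\omega_1)\xi_2(\omega_2)-\xi_1(\omega_2)\xi_2(\omega_1)\big).
\]

The loop $\omega_1$ in $E_t$ consists of $p$ translates of a path from $0$ to $P$. Along each of them the argument of $\theta_1$ changes by the same amount, which is $2\pi/p$ modulo $2\pi$. So $\xi_1(\omega_1)\equiv1$ modulo $p$. The same argument for $Q$ gives $\xi_2(a(Q)\omega_2)\equiv1$. Finally $\xi_2(\omega_1)=p\,\xi_2(\omega_1/p)\equiv0$. Thus $m\equiv\pm a(Q)^{-1}z(\pi^*\delta)$ modulo $p$.
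\end{proof}

It remains to see that the invariant is not identically zero.

\begin{lemma}\label{lem:delta}
There is a class $\delta\in H^2(X_Q)$ with $z(\pi^*\delta)=2$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\OO(\mathrm{diagonal}-E'\times0-0\times E')$ on $E'\times E'$. The line bundle $\mathcal L=(\varphi\times1)^*\mathcal P$ on $E\times E'$ has $z=1$. Its isomorphism class is invariant under translation by $(P,0)$ because $\varphi(P)=0$, and under translation by $(0,Q)$ because $\widehat\varphi(Q)=0$.

As $G$ is cyclic, $\mathcal L$ has a $G$-linearization over $\overline K$. It therefore descends to a line bundle $\mathcal L_0$ on $J_{\overline K}$, where $J=(E\times E')/G$. The associated homomorphism $\phi_{\mathcal L_0}:J\to J^\vee$ is determined by the equation $\pi^\vee\phi_{\mathcal L_0}\pi=\phi_{\mathcal L}$, so it is defined over $K$.

The pullback of the Poincar\'e bundle of $J$ by $(1,\phi_{\mathcal L_0})$ is then defined over $K$, and it is algebraically equivalent to $\mathcal L_0^{2}$. Since $J$ is the generic fiber of the smooth variety $X$, this bundle extends to $X$. Its first Chern class is the required $\delta$.
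\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Suppose that $h:X_Q\to X_{Q'}$ is a continuous map of degree $\epsilon=\pm1$. Such a map is surjective on fundamental groups, so it induces an isomorphism $\alpha:G_Q\to G_{Q'}$. Write $\alpha(g)=(g')^k$, where $g$ and $g'$ are the translations by $(P,Q)$ and $(P,Q')$.

A lift $\widetilde h:Y\to Y$ is $\alpha$-equivariant and has degree $\epsilon$. By Poincar\'e duality it is surjective on homology, and hence bijective. So
\[
\Psi=\epsilon\,\widetilde h^*:M\to M
\]
is an automorphism. It multiplies the cubic form by $\epsilon^3\cdot\epsilon=1$, so Proposition~\ref{prop:rigidity} applies to it. The projection formula gives $\widetilde h_*\Psi(D)=D$.

Let $\pi':Y\to X_{Q'}$ be the quotient map, and take $\delta\in H^2(X_{Q'})$ as in Lemma~\ref{lem:delta}. Then
\[
z(\pi^*h^*\delta)=\epsilon\,z(\Psi\pi'^*\delta)=2\epsilon\epsilon_2 .
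\]
Equation \eqref{eq:natural}, Proposition~\ref{prop:rigidity}, and Lemma~\ref{lem:vanish} give
\[
\lambda_{X_{Q'}}(D,\delta)=\alpha_*\lambda_{X_Q}(\Psi D,h^*\delta)=\epsilon_1\,\alpha_*\lambda_{X_Q}(D,h^*\delta).
\]
We evaluate both sides by Proposition~\ref{prop:weil} and cancel the factor $2$. The result is
\begin{equation}\label{eq:final}
a(Q)\equiv\pm\,\epsilon\,\epsilon_1\epsilon_2\,k^2\,a(Q')\pmod p,
\end{equation}
where the sign is $+$ if $Q=Q'$.

\begin{proof}[Proof of Theorem~\ref{thm:chiral}]
Take $p=3$ and $X=X_Q$, for any $s\neq0,1$ and either choice of $Q$. Its fundamental group and Hodge numbers are given by Proposition~\ref{prop:CY}. Suppose that $X$ has a self-map of degree $\epsilon=\pm1$. We have $\epsilon_1=\epsilon_2=1$ and $k^2\equiv1$ modulo $3$. So \eqref{eq:final} with $Q'=Q$ gives $\epsilon\equiv1$ modulo $3$, and thus $\epsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjugate}]
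Take $p=5$ and $X=X_Q$. Its fundamental group and Hodge numbers are again given by Proposition~\ref{prop:CY}. The threefold $Y$ and the section $P$ are defined over $\QQ$. The Weil pairing identifies $\ker\widehat\varphi$ with $\mu_5$ over $\QQ(t)$. So $X_Q$ is defined over $\QQ(\zeta)$, and if $\sigma(\zeta)=\zeta^n$ then
\[
X_Q^\sigma\cong X_{nQ},\qquad a(nQ)=n\,a(Q).
\]
In particular $X$ and $X^\sigma$ both have universal cover $Y$.

A homotopy equivalence $X\to X^\sigma$ has degree $\pm1$. If one exists, then \eqref{eq:final} gives $n\equiv\pm k^{-2}\equiv\pm1$ modulo $5$. This means that $\sigma$ fixes $\zeta+\zeta^{-1}$, and hence $\sqrt5$.
\end{proof}

\begin{remark}\label{rem:flop}
Let $p=3$ and let $s$ be real. Complex conjugation preserves $\Ycon$ and sends $G_Q$ to $G_{-Q}$. So does the automorphism $(1,-1)$ of $\Ycon$. Hence $X$ is birational to $\overline X$. This is consistent with Theorem~\ref{thm:chiral}: the map $(1,-1)$ changes the sign of $z$, so it does not lift to $Y$ but flops the exceptional curves.
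\end{remark}

\end{document}
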